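\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the representation formula for measures of accretion and dissipation in the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jamr\'oz showed that the measures of accretion and dissipation of any finite-energy weak solution of the Camassa-Holm equation can be computed on a bounded Borel set by following that set along all characteristics. We give a short, self-contained proof. It rests on a linear differential inequality for the square root of the distance between two characteristics, and it treats all Borel sets at once. The same argument constructs the measures and shows that the convergence is uniform over the Borel subsets of a bounded interval. We also recover the structural consequences of the formula, including the singularity of the measures and the absence of accretion for dissipative solutions.
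\end{abstract}
{\bf MSC Classification 2010:} 35L65, 37K10

\section{Introduction}
The Camassa-Holm equation \cite{CH},
\[
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\]
describes the velocity $u(t,x)$ of a shallow water wave. Its smooth solutions may break, that is, $u_x$ may become unbounded in finite time while $u$ stays bounded \cite{CE}. To continue past breaking one writes the equation as
\begin{equation}
\label{Eq_CH}
\partial_t u+\partial_x(u^2/2)+P_x=0,\qquad P=\tfrac12 e^{-|x|}*\left(u^2+\tfrac12u_x^2\right),
\end{equation}
and asks only for a bound on the energy $E(u(t,\cdot))=\frac12\int_\R(u^2+u_x^2)(t,x)\,dx$.

\begin{definition}[Weak and dissipative solutions]
\label{Def_weak}
A \emph{weak solution} is a function $u\in C([0,\infty)\times\R)\cap L^\infty([0,\infty),H^1(\R))$ which solves \eqref{Eq_CH} in distributions. It is \emph{dissipative} if, for some constant $C$ and all $t>0$,
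\[
u_x(t,\cdot)\le C(1+1/t)\qquad\mbox{and}\qquad E(u(t,\cdot))\le E(u(0,\cdot)).
\]
\end{definition}

Xin and Zhang \cite{XZ} constructed a dissipative solution for every initial datum in $H^1(\R)$. Bressan and Constantin \cite{BC} constructed solutions which instead conserve the energy for almost all times. A general weak solution can lose or gain energy instantaneously. Jamr\'oz \cite{J1,J2} recorded these jumps by measures of dissipation and accretion. The main theorem of \cite{J2} expresses them through characteristics, the solutions of $\dot\gamma=u(t,\gamma)$. The difficulty is that characteristics both merge and branch.

\begin{example}[Collision of a peakon and an antipeakon]
In the symmetric collision described in \cite{BC,J2}, two peaks travel along characteristics and meet at a point $(T,0)$. The conservative continuation is $u(t,x)=-u(2T-t,x)$ for $t>T$. Every point between the incoming peaks is then joined by a characteristic through $(T,0)$ to every point between the outgoing peaks. Hence disjoint sets can be carried onto overlapping ones, and the energy found in the image of a set is not an additive function of that set.
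\end{example}

The proof in \cite{J2}, the only one we know of, passes successively through closed intervals, open intervals, open sets, compact sets and Borel sets, using several kinds of extremal characteristics. It depends on the theory of \cite{J1}, in particular on an equation for $u_x$ along suitable unique characteristics and on a change of variables formula with an explicit Jacobian.

Our aim is a proof that needs none of this. An estimate for two characteristics (Lemma \ref{Lem_two}) and Lebesgue's differentiation theorem show that the energy $(u_x^+)^2$ present at time $s$ is found again at a later time $t$, up to a small error, \emph{at points which are reached from only one position at time $s$} (Proposition \ref{Prop_key}). Such points cannot belong to the images of two disjoint sets. A lower bound for a set and a lower bound for its complement then give the formula.

Several ingredients come from earlier work. Lemma \ref{Lem_Daf} is due to Dafermos \cite[Lemma 3.1]{DafHS}; we include a proof. For the Hunter-Saxton equation with nondecreasing data, Dafermos \cite{DafMax} studied the distance between two characteristics and bounded from below the energy between them. Cie\'slak and Jamr\'oz \cite[Sections 3 and 4]{CJ} proved, for general data, that characteristics starting with positive slope do not collide and that the positive part of the energy is monotone. The Camassa-Holm counterpart is in \cite{J1}. These papers use a Riccati inequality for difference quotients, and \eqref{Eq_r} below is a linear form of it. The square root of the Jacobian of the flow was used as an unknown by Lenells \cite{Len} for the Hunter-Saxton equation and by Lee \cite{Lee} for the Camassa-Holm equation. What we add is the form of Proposition \ref{Prop_key}, its direct proof, and the deduction of the formula from it.

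Section \ref{Sec_results} states the results. Section \ref{Sec_char} contains the facts on characteristics, and Section \ref{Sec_proof} proves the representation formula. These two sections use only textbook real analysis and Peano's existence theorem. The consequences are derived in Section \ref{Sec_cons}.

\section{Main results}
\label{Sec_results}
Throughout, $u$ is a weak solution of \eqref{Eq_CH} and $u_x^\pm:=\max(\pm u_x,0)$. The first statement belongs to \cite[Theorem 2.9]{J1}. We do not assume it, but obtain it together with the representation formula.

\begin{theorem}[Measures of accretion and dissipation]
\label{Th_exist}
There are finite Borel measures $\mu^+(t_0,\cdot)\ge0$, for $t_0\ge0$, and $\mu^-(t_0,\cdot)\le0$, for $t_0>0$, such that for all $\phi\in C_c(\R)$
\begin{align*}
\int_\R\phi(x)\,\mu^+(t_0,dx)&=\lim_{t\to t_0^+}\int_\R\phi\,(u_x^+)^2(t,x)\,dx-\int_\R\phi\,(u_x^+)^2(t_0,x)\,dx,\\
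\int_\R\phi(x)\,\mu^-(t_0,dx)&=\int_\R\phi\,(u_x^-)^2(t_0,x)\,dx-\lim_{t\to t_0^-}\int_\R\phi\,(u_x^-)^2(t,x)\,dx.
\end{align*}
They are called the \emph{measure of accretion} and the \emph{measure of dissipation}, respectively.
\end{theorem}

\begin{definition}[Thick pushforward, \cite{J2}]
A \emph{characteristic} is a $C^1$ solution of $\dot\gamma(t)=u(t,\gamma(t))$. For fixed $t_0$ and $B\subset\R$ put
\[
B(t):=\{\gamma(t):\gamma\mbox{ is a characteristic with }\gamma(t_0)\in B\}.
\]
This is the \emph{thick pushforward} of $B$ if $t>t_0$, and its \emph{thick pushbackward} if $t<t_0$.
\end{definition}

The main theorem is the following. Apart from the uniformity, it is \cite[Theorems 2.11 and 2.12]{J2}.

\begin{theorem}[Representation formula]
\label{Th_main}
Let $B\subset\R$ be a bounded Borel set. Then the sets $B(t)$ are Borel, and
\begin{align}
\mu^+(t_0,B)&=\lim_{t\to t_0^+}\int_{B(t)}(u_x^+)^2(t,x)\,dx-\int_B(u_x^+)^2(t_0,x)\,dx &&\mbox{for } t_0\ge0,\label{Eq_plus}\\
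\mu^-(t_0,B)&=\int_B(u_x^-)^2(t_0,x)\,dx-\lim_{t\to t_0^-}\int_{B(t)}(u_x^-)^2(t,x)\,dx &&\mbox{for } t_0>0.\label{Eq_minus}
\end{align}
For each $R>0$ both limits are uniform with respect to Borel sets $B\subset[-R,R]$.
\end{theorem}

For completeness we also prove the four structural results \cite[Theorems 2.13--2.16]{J2}.

\begin{theorem}
\label{Th_sing}
All the measures $\mu^\pm(t_0,\cdot)$ are singular with respect to Lebesgue measure.
\end{theorem}

\begin{theorem}
\label{Th_diss}
If $u$ is dissipative, then $\mu^+(t_0,\cdot)=0$ for all $t_0\ge0$.
\end{theorem}

\begin{theorem}
\label{Th_count}
The set of times $t_0$ at which $\mu^+(t_0,\cdot)\neq0$ or $\mu^-(t_0,\cdot)\neq0$ is at most countable.
\end{theorem}

\begin{theorem}
\label{Th_max}
If $\mu^+(t_0,\cdot)\ne0$, then some weak solution $\bar u$ agrees with $u$ for $t\le t_0$ and satisfies
\[
\limsup_{t\to t_0^+}E(\bar u(t,\cdot))<\liminf_{t\to t_0^+}E(u(t,\cdot)).
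\]
\end{theorem}

Only the assertions about $\mu^+$ need proof. Indeed, our arguments are local in time and so apply to solutions on an interval $[0,T]$. The function $v(t,x):=-u(T-t,x)$ is such a solution, its characteristics are those of $u$ run backwards, and $v_x^+(t,\cdot)=u_x^-(T-t,\cdot)$. Thus the assertions about $\mu^-$ for $u$ at $t_0\in(0,T]$ are those about $-\mu^+$ for $v$ at $T-t_0$.

\section{Preliminaries on characteristics}
\label{Sec_char}
Fix $K>0$ such that $\|u(t,\cdot)\|_{H^1}\le K$. This bound holds for every $t$, by continuity of $u$ and weak lower semicontinuity of the norm. Consequently $|u|\le K$ and $|P_x|\le P\le K^2$. For each $t$ the function $P_x(t,\cdot)$ is absolutely continuous, with
\begin{equation}
\label{Eq_Pxx}
-P_{xx}=u^2+\tfrac12u_x^2-P,\qquad \|P_{xx}(t,\cdot)\|_{L^1}\le2K^2.
\end{equation}
By Peano's theorem, a characteristic defined for all times passes through every point. All characteristics are $K$-Lipschitz. The maximum and the minimum of two characteristics are again characteristics, because the two have equal derivatives wherever they meet.

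\begin{lemma}[Dafermos]
\label{Lem_Daf}
For every characteristic $\gamma$ and all $0\le s<t$,
\[
u(t,\gamma(t))-u(s,\gamma(s))=-\int_s^tP_x(\tau,\gamma(\tau))\,d\tau.
\]
\end{lemma}
\begin{proof}
Let $\eta_\epsilon(x)=\epsilon^{-1}\eta(x/\epsilon)$ be a standard mollifier supported in $[-\epsilon,\epsilon]$. Test \eqref{Eq_CH} with $\eta_\epsilon(x-\gamma(\tau))$ times a function of $\tau$. Since $\int\eta_\epsilon'=0$, we may replace $u^2/2-\dot\gamma u$ by $(u-\dot\gamma)^2/2$ in the result, which gives
\[
\frac{d}{d\tau}\int_\R u\,\eta_\epsilon(x-\gamma)\,dx=\frac12\int_\R\big(u-u(\tau,\gamma)\big)^2\eta_\epsilon'(x-\gamma)\,dx-\int_\R P_x\,\eta_\epsilon(x-\gamma)\,dx.
\]
By the Cauchy-Schwarz inequality, the first term on the right is at most $\|\eta'\|_{L^1}\int_{\gamma-\epsilon}^{\gamma+\epsilon}u_x^2\,dx$ in absolute value. This is bounded and tends to $0$ with $\epsilon$ for every $\tau$. Integrate over $[s,t]$ and apply dominated convergence.
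\end{proof}

For $0\le s<t$ we write
\[
g_{s,t}(y):=u_x^+(t,y)+2K^2(t-s).
\]
The next lemma contains everything that the proof of Theorem \ref{Th_main} requires from the equation.

\begin{lemma}
\label{Lem_two}
Let $0<t-s\le1/K$, and let $a<b$ satisfy $u(s,a)<u(s,b)$. If $\alpha,\beta$ are any characteristics with $\alpha(s)=a$ and $\beta(s)=b$, then $\alpha(t)<\beta(t)$ and
\begin{equation}
\label{Eq_two}
\frac{(u(s,b)-u(s,a))^2}{b-a}\le\int_{\alpha(t)}^{\beta(t)}g_{s,t}^2\,dy.
\end{equation}
\end{lemma}
\begin{proof}
Put $h:=\beta-\alpha$, and work on the largest subinterval of $[s,t]$ containing $s$ on which $h>0$. The function $\dot h=\int_\alpha^\beta u_x\,dx$ is Lipschitz by Lemma \ref{Lem_Daf}. That lemma, \eqref{Eq_Pxx} and the Cauchy-Schwarz inequality give, almost everywhere,
\[
\ddot h=\int_\alpha^\beta\left(u^2+\tfrac12u_x^2-P\right)dx\ge\frac{\dot h^2}{2h}-K^2h.
\]
For $r:=\sqrt h$ we have $2r\ddot r=\ddot h-\dot h^2/(2h)$, and therefore
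\begin{equation}
\label{Eq_r}
\ddot r+K^2r\ge0.
\end{equation}
Let $\theta:=K(\tau-s)\in[0,1]$, where $\tau$ is the time variable, and let $W:=\dot r\cos\theta+Kr\sin\theta$. Then
\[
\dot W=(\ddot r+K^2r)\cos\theta\ge0,\qquad \frac d{d\tau}\,\frac r{\cos\theta}=\frac W{\cos^2\theta}.
\]
Hence $W\ge W(s)=\dot r(s)>0$, so $r\ge r(s)\cos\theta\ge r(s)\cos1$. It follows that $h>0$ on all of $[s,t]$. Finally, with $\theta=K(t-s)$,
\begin{align*}
0<\frac{u(s,b)-u(s,a)}{\sqrt{b-a}}=2W(s)\le2W(t)
&=\frac1{\sqrt{h(t)}}\int_{\alpha(t)}^{\beta(t)}\big(u_x(t,y)\cos\theta+2K\sin\theta\big)\,dy\\
&\le\frac1{\sqrt{h(t)}}\int_{\alpha(t)}^{\beta(t)}g_{s,t}\,dy,
\end{align*}
and the Cauchy-Schwarz inequality yields \eqref{Eq_two}.
\end{proof}

We next look backwards from a point $(t,y)$. For $0\le s\le t$ let
\[
Z_{s,t}(y):=\{\gamma(s):\gamma\mbox{ is a characteristic with }\gamma(t)=y\}.
\]

\begin{lemma}
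\label{Lem_Z}
\begin{enumerate}[i)]
\item $Z_{s,t}(y)$ is a compact interval $[X_{s,t}(y),\overline X_{s,t}(y)]$.
\item Its endpoints are nondecreasing in $y$ and $K$-Lipschitz in $s$. In particular, $|X_{s,t}(y)-y|\le K(t-s)$.
\item For every Borel set $B$, the set $\{y:Z_{s,t}(y)\cap B\ne\emptyset\}$ is Borel.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Compactness follows from the Arzel\`a-Ascoli theorem. Suppose that $\gamma_1,\gamma_2$ pass through $(t,y)$ and $\gamma_1(s)\le x\le\gamma_2(s)$. Take a characteristic $\gamma$ through $(s,x)$. Then $\max(\gamma_1,\min(\gamma,\gamma_2))$ joins $(s,x)$ to $(t,y)$.

ii) Let $y<y'$, and let $\gamma,\gamma'$ pass through $(t,y),(t,y')$, respectively. Then $\min(\gamma,\gamma')$ passes through $(t,y)$ and $\max(\gamma,\gamma')$ through $(t,y')$. So $X_{s,t}(y)\le\gamma'(s)$ and $\gamma(s)\le\overline X_{s,t}(y')$, which proves monotonicity. As functions of $s$, the endpoints are the infimum and supremum of a family of $K$-Lipschitz functions, and they equal $y$ at $s=t$.

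iii) Drop the indices and let $B_0$ be a countable dense subset of $B$. The set in question is the union of $X^{-1}(B)$, $\overline X^{-1}(B)$ and the sets $\{X<x<\overline X\}$ with $x\in B_0$.
\end{proof}

The points reached from only one position at time $s$ form the Borel set
\[
D_{s,t}:=\{y:X_{s,t}(y)=\overline X_{s,t}(y)\}.
\]

\begin{proposition}
\label{Prop_key}
If $0<t-s\le1/K$, then for every Borel function $\phi\ge0$
\begin{equation}
\label{Eq_key}
\int_\R\phi(x)(u_x^+)^2(s,x)\,dx\le\int_{D_{s,t}}\phi(X_{s,t}(y))\,g_{s,t}^2(y)\,dy.
\end{equation}
\end{proposition}
\begin{proof}
We omit the indices $s,t$. Let $S$ be the Borel set of points at which $u(s,\cdot)$ has a finite positive derivative. Any two points of $Z(y)$ lie on characteristics which meet at time $t$. By Lemma \ref{Lem_two}, $u(s,\cdot)$ is therefore nonincreasing on the interval $Z(y)$. Hence
\begin{equation}
\label{Eq_S}
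Z(y)\cap S\ne\emptyset\quad\Longrightarrow\quad y\in D.
\end{equation}

Consider the locally finite measure $\lambda(A):=\int_{X^{-1}(A)}g^2\,dy$. Take $a\in S$, and take $b>a$ so close to $a$ that $u(s,b)>u(s,a)$. Let $\alpha,\beta$ be characteristics through $(s,a)$ and $(s,b)$. We have $X(\alpha(t))=a$ by \eqref{Eq_S}, and $X(\beta(t))\le b$ by definition. Being monotone, $X$ maps $[\alpha(t),\beta(t)]$ into $[a,b]$, so \eqref{Eq_two} gives
\[
\left(\frac{u(s,b)-u(s,a)}{b-a}\right)^2\le\frac{\lambda([a,b])}{b-a}.
\]
Let $b\to a^+$. By Lebesgue's differentiation theorem, the density of the absolutely continuous part of $\lambda$ is at least $u_x^2(s,\cdot)$ almost everywhere on $S$. Thus
\[
\int_\R\phi\,(u_x^+)^2(s,x)\,dx=\int_S\phi\,u_x^2(s,x)\,dx\le\int_S\phi\,d\lambda=\int_{X^{-1}(S)}\phi(X(y))\,g^2(y)\,dy,
\]
and $X^{-1}(S)\subset D$ by \eqref{Eq_S}.
\end{proof}

\section{Proof of Theorems \ref{Th_exist} and \ref{Th_main}}
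\label{Sec_proof}
Write $\nu_t:=(u_x^+)^2(t,x)\,dx$, so that $\nu_t(\R)\le K^2$. Let $\phi\in C_c(\R)$ have modulus of continuity $\omega_\phi$. For $0<t-s\le1/K$,
\begin{equation}
\label{Eq_err}
\int_\R\Big|\phi(X_{s,t}(y))\,g_{s,t}^2(y)-\phi(y)(u_x^+)^2(t,y)\Big|\,dy\le\epsilon_\phi(t-s),\qquad \epsilon_\phi(\delta):=K^2\omega_\phi(K\delta)+C_\phi\delta,
\end{equation}
where $C_\phi$ depends only on $\phi$ and $K$. Indeed, replacing $\phi(X_{s,t}(y))$ by $\phi(y)$ in front of $(u_x^+)^2$ costs at most $K^2\omega_\phi(K(t-s))$, by Lemma \ref{Lem_Z} ii). The remaining term is $\phi(X_{s,t})\,(g_{s,t}^2-(u_x^+)^2)$. It is supported in a fixed bounded set and is at most a constant times $(t-s)(1+u_x^+)$ in absolute value.

Fix $t_0\ge0$. For $t_0<t\le t_0+1/K$ abbreviate $X_{t_0,t}$, $D_{t_0,t}$, $g_{t_0,t}$ to $X_t$, $D_t$, $g_t$.

\medskip
\noindent{\bf The limit measure}

Let $0\le\phi\in C_c(\R)$. Keep $t$ fixed and let $s\to t_0^+$ in \eqref{Eq_key}. Both endpoints of $Z_{s,t}(y)$ are continuous in $s$. So $X_{s,t}(y)\to X_t(y)$, and a point $y\notin D_t$ lies outside $D_{s,t}$ for all $s$ close to $t_0$. The integrands on the right are dominated by $(\sup\phi)\,g_t^2$ on a fixed bounded set and vanish elsewhere. The reverse Fatou lemma and \eqref{Eq_err} give
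\begin{equation}
\label{Eq_limsup}
\limsup_{s\to t_0^+}\int_\R\phi\,d\nu_s\le\int_{D_t}\phi(X_t)\,g_t^2\,dy\le\int_\R\phi\,d\nu_t+\epsilon_\phi(t-t_0).
\end{equation}
Taking the lower limit as $t\to t_0^+$, we see that $\lim_{t\to t_0^+}\int\phi\,d\nu_t$ exists. By the Riesz representation theorem there is a finite measure $\nu\ge0$ such that this limit equals $\int\phi\,d\nu$ for all $\phi\in C_c(\R)$. Moreover, \eqref{Eq_key} with $s=t_0$ and \eqref{Eq_err} show that $\nu_{t_0}\le\nu$. This proves Theorem \ref{Th_exist}, with
\[
\mu^+(t_0,\cdot)=\nu-\nu_{t_0}.
\]

The first inequality in \eqref{Eq_limsup} compares two Radon measures on all nonnegative $\phi\in C_c(\R)$. It therefore extends to
\begin{equation}
\label{Eq_dom}
\int_\R\psi\,d\nu\le\int_{D_t}\psi(X_t)\,g_t^2\,dy\qquad\mbox{for every Borel function }\psi\ge0.
\end{equation}

\noindent{\bf A Borel set and its complement}

Let $B\subset[-R,R]$ be Borel. The set $B(t)=\{y:Z_{t_0,t}(y)\cap B\neq\emptyset\}$ is Borel by Lemma \ref{Lem_Z} iii), and it lies in $[-R-1,R+1]$. Fix $0\le\phi\in C_c(\R)$ equal to $1$ on this interval. A point $y\in D_t$ belongs to $B(t)$ if and only if $X_t(y)\in B$. Hence \eqref{Eq_dom}, applied to $\phi\mathbf 1_B$ and to $\phi\mathbf 1_{\R\setminus B}$, together with \eqref{Eq_err} yields
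\begin{align*}
\nu(B)&\le\int_{B(t)}\phi(X_t)\,g_t^2\,dy\le\nu_t(B(t))+\epsilon_\phi(t-t_0),\\
\int_\R\phi\,d\nu-\nu(B)&\le\int_{\R\setminus B(t)}\phi(X_t)\,g_t^2\,dy\le\int_\R\phi\,d\nu_t-\nu_t(B(t))+\epsilon_\phi(t-t_0).
\end{align*}
Consequently,
\[
|\nu_t(B(t))-\nu(B)|\le\left|\int_\R\phi\,d\nu_t-\int_\R\phi\,d\nu\right|+\epsilon_\phi(t-t_0).
\]
The right-hand side does not depend on $B$ and tends to $0$ as $t\to t_0^+$. This is \eqref{Eq_plus}, with the asserted uniformity. Formula \eqref{Eq_minus} follows by the time reversal described in Section \ref{Sec_results}. \qed

\section{Proofs of Theorems \ref{Th_sing}, \ref{Th_diss}, \ref{Th_count} and \ref{Th_max}}
\label{Sec_cons}
We keep the notation of Section \ref{Sec_proof}.

\begin{proof}[Proof of Theorem \ref{Th_sing}]
Let $\rho$ be the density of the absolutely continuous part of $\nu$. Since $\mu^+(t_0,\cdot)=\nu-\nu_{t_0}\ge0$, it suffices to show that $\rho\le(u_x^+)^2(t_0,\cdot)$ almost everywhere.

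Let $t\mapsto Y_t(x)$ be the largest characteristic issuing from $(t_0,x)$. It exists because a scalar equation with bounded continuous right-hand side has a maximal solution \cite[Chapter III, Section 2]{Hartman}. As in Lemma \ref{Lem_Z} ii), $Y_t$ is nondecreasing in $x$. Put $V_t(x):=u(t,Y_t(x))$. By Lemma \ref{Lem_Daf},
\[
Y_t(x)-x=\int_{t_0}^tu(\tau,Y_\tau(x))\,d\tau,\qquad V_t(x)-u(t_0,x)=-\int_{t_0}^tP_x(\tau,Y_\tau(x))\,d\tau.
\]
Composition with a monotone map does not increase variation. By the $H^1$ bound and \eqref{Eq_Pxx}, both right-hand sides thus have variation $O(t-t_0)$ on every bounded interval. So the pointwise derivatives in $x$ satisfy
\begin{equation}
\label{Eq_L1}
Y_t'\to1,\qquad V_t'\to u_x(t_0,\cdot)\qquad\mbox{in }L^1_{loc}(\R)\mbox{ as }t\to t_0^+.
\end{equation}

If $a<X_t(y)\le b$, then $Y_t(a)<y\le Y_t(b)$. Indeed, $y\le Y_t(X_t(y))\le Y_t(b)$, while $y\le Y_t(a)$ would imply $X_t(y)\le X_t(Y_t(a))\le a$. Hence \eqref{Eq_dom} gives
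\begin{equation}
\label{Eq_ab}
\nu((a,b])\le\int_{Y_t(a)}^{Y_t(b)}g_t^2\,dy.
\end{equation}
Since $\int_a^bY_t'\,dx\le Y_t(b)-Y_t(a)$, the image of the measure $Y_t'\,dx$ under $Y_t$ is at most Lebesgue measure. Therefore, for almost every $x$ with $Y_t'(x)>0$, the point $Y_t(x)$ is a Lebesgue point of both $u_x(t,\cdot)$ and $g_t^2$. At such $x$ the classical chain rule gives $V_t'=u_x(t,Y_t)\,Y_t'$. Differentiating \eqref{Eq_ab} we obtain
\[
\rho\le g_t^2(Y_t)\,Y_t'=\frac{\big((V_t')^++2K^2(t-t_0)Y_t'\big)^2}{Y_t'}\qquad\mbox{almost everywhere on }\{Y_t'>0\}.
\]
Now let $t\to t_0^+$ along a sequence for which the convergences \eqref{Eq_L1} hold almost everywhere.
\end{proof}

Theorems \ref{Th_diss} and \ref{Th_max} use the inequality
\begin{equation}
\label{Eq_energy}
\liminf_{t\to t_0^+}E(u(t,\cdot))\ge E(u(t_0,\cdot))+\tfrac12\mu^+(t_0,\R).
\end{equation}
To prove it, note that $u(t,\cdot)\to u(t_0,\cdot)$ weakly in $H^1(\R)$. The functional $v\mapsto\int_\R(v^2+(v_x^-)^2)\,dx$ is convex and continuous on $H^1(\R)$, hence weakly lower semicontinuous. The rest of $2E$ is $\nu_t(\R)$, and $\liminf_{t\to t_0^+}\nu_t(\R)\ge\nu(\R)=\nu_{t_0}(\R)+\mu^+(t_0,\R)$.

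\begin{proof}[Proof of Theorem \ref{Th_diss}]
For $t_0=0$, combine \eqref{Eq_energy} with the energy condition in Definition \ref{Def_weak}. For $t_0>0$, the one-sided bound on $u_x$ shows that the densities of $\nu_t$, $t>t_0$, are uniformly bounded. Then $\mu^+(t_0,\cdot)\le\nu$ is absolutely continuous, and it vanishes by Theorem \ref{Th_sing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_count}]
Let $\phi_n(x):=(n-|x|)^+$ for $n=1,2,\dots$. Since $\phi_n$ is Lipschitz, \eqref{Eq_key} and \eqref{Eq_err} show that $t\mapsto\int\phi_n\,d\nu_t+C_nt$ is nondecreasing for a suitable constant $C_n$. Its jump to the right of $t_0$ is $\int\phi_n(x)\,\mu^+(t_0,dx)$. Outside a countable set of times all these jumps vanish, and there $\mu^+(t_0,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_max}]
By the theorem of Xin and Zhang \cite{XZ}, each $v_0\in H^1(\R)$ is the initial value of a weak solution $v$ with $E(v(t,\cdot))\le E(v_0)$ for all $t>0$. Take $v_0=u(t_0,\cdot)$. Let $\bar u=u$ for $t\le t_0$, and let $\bar u(t,\cdot)=v(t-t_0,\cdot)$ for $t>t_0$. This function is continuous across $t=t_0$, so it is a weak solution. It satisfies $E(\bar u(t,\cdot))\le E(u(t_0,\cdot))$ for $t>t_0$, and \eqref{Eq_energy} completes the proof.
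\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bressan, A. Constantin, \emph{Global conservative solutions of the Camassa-Holm equation}, Arch. Ration. Mech. Anal. 183 (2007), 215--239.

\bibitem{CH} R. Camassa, D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{CJ} T. Cie\'slak, G. Jamr\'oz, \emph{Maximal dissipation in Hunter-Saxton equation for bounded energy initial data}, Adv. Math. 290 (2016), 590--613; arXiv:1405.7558.

\bibitem{CE} A. Constantin, J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998), 229--243.

\bibitem{DafHS} C. M. Dafermos, \emph{Generalized characteristics and the Hunter-Saxton equation}, J. Hyperbolic Differ. Equ. 8 (2011), 159--168.

\bibitem{DafMax} C. M. Dafermos, \emph{Maximal dissipation in equations of evolution}, J. Differential Equations 252 (2012), 567--587.

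\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{J1} G. Jamr\'oz, \emph{Transfer of energy in Camassa-Holm and related models by use of nonunique characteristics}, arXiv:1605.03218.

\bibitem{J2} G. Jamr\'oz, \emph{On measures of accretion and dissipation for solutions of the Camassa-Holm equation}, arXiv:1611.10129.

\bibitem{Lee} J. M. Lee, \emph{Global Lagrangian solutions of the Camassa-Holm equation}, arXiv:1710.05484.

\bibitem{Len} J. Lenells, \emph{Weak geodesic flow and global solutions of the Hunter-Saxton equation}, Discrete Contin. Dyn. Syst. 18 (2007), 643--656.

\bibitem{XZ} Z. Xin, P. Zhang, \emph{On the weak solutions to a shallow water equation}, Comm. Pure Appl. Math. 53 (2000), 1411--1433.

\end{thebibliography}

\end{document}
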